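\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mprob}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inprod}[2]{\langle #1,\,#2\rangle}
\newcommand{\opnorm}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\Fish}{\mathcal{I}}
\newcommand{\Fhat}{\widehat{\mathcal{I}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hmax}{h_{\max}}
\newcommand{\thetahat}{\widehat{\theta}}
\newcommand{\thetatil}{\widetilde{\theta}}
\newcommand{\betatil}{\widetilde{\beta}}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\what}{\widehat{w}}
\newcommand{\Gamhat}{\widehat{\Gamma}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\chihat}{\widehat{\chi}}
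\newcommand{\atil}{\widetilde{a}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\begin{document}

\begin{center}
{\bf\LARGE Adapting to the error density in\\[4pt] high-dimensional robust regression}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study estimation of a slope contrast in a linear model with an arbitrary fixed design, where the errors are i.i.d.\ from an unknown and possibly asymmetric density. We construct a polynomial-time one-step estimator whose risk converges to the Cram\'er--Rao bound for known density whenever $p/n$ and a weighted average of the leverages tend to zero. The errors need only have finite Fisher information and a fourth moment. Conversely, for every non-Gaussian density, the minimax risk exceeds the Cram\'er--Rao bound by a multiple of the same weighted leverage, even if the density is known. For balanced designs, adaptive estimation in the sense of Stein and Bickel is therefore possible if and only if $p=o(n)$. A second estimator requires no moments, and is efficient for balanced designs when $p\log^2p=o(n)$.
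\end{abstract}

\section{Introduction}

One of the main achievements of classical robust statistics is the theory of adaptive estimation~\cite{Ste56,Sto75,Bic82}. When the number of covariates is fixed, the slopes of a linear model can be estimated as accurately without knowledge of the error density as with it. The errors need not be symmetric, and the statistician does not have to commit to a loss function or a scale.

Far less is known when the dimension grows. Loh~\cite{Loh18} calibrates the Huber loss by Lepski's method and then recovers efficiency by a one-step correction. That result requires symmetric errors, a density of known shape, and a sample size quadratic in the number of active covariates. The removal of the first two requirements is posed there as an open problem. The third is not peculiar to sparse models. With $p$ covariates, each residual carries estimation noise with variance of order $p/n$. A nonlinear score function turns this noise into bias, and the biases can add up to order $p/\sqrt n$ standard errors. Least squares has no such bias, and is asymptotically normal as soon as the largest leverage vanishes~\cite{Hub73}, but it is efficient only for Gaussian errors. This raises the question of how far adaptation extends into the range $\sqrt n\ll p\ll n$.

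In this paper, we show that it extends through the entire range, and we identify the exact boundary. Let $h_j$ denote the leverages, and let $a$ be the unit vector of least squares weights of the contrast of interest. The relevant quantity is
\[
\ell(a)=\sum_{j=1}^n a_j^2h_j .
\]
If $\ell(a)\to0$ and $p/n\to0$, a single estimator attains the Cram\'er--Rao bound for every density with finite Fisher information and fourth moment (Theorem~\ref{ThmMain}). If $\ell(a)\not\to0$, no estimator attains it for any non-Gaussian density (Theorem~\ref{ThmLower}). Together, these results characterize the designs that allow adaptation for all slope contrasts (Corollary~\ref{CorIff}). The moment assumption may be dropped at the price of a factor $\log^2p$ in the condition on the largest leverage (Theorem~\ref{ThmHeavy}), and one factor of $\log p$ is then unavoidable.

The main obstacle is that the bias must be removed to all orders in $p/n$, although it depends on the unknown density. Our approach is to expand the score in trigonometric functions. The bias of each such function, evaluated at a leave-one-out residual, is an explicit product of values of the characteristic function of the errors. The same formula yields a contraction whose fixed point estimates that characteristic function at the rate $n^{-1/2}$, however slowly $p/n$ decays.

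\textbf{Related work:} For fixed $p$, adaptive estimation of slopes without symmetry is due to Bickel~\cite{Bic82}; see also Koul and Susarla~\cite{KouSus83}, and Feng et al.~\cite{FenEtal24} for the best data-driven convex loss. Compton and Schramm~\cite{ComSch26} adapt, up to polylogarithmic factors in the sample size, to symmetric log-concave errors and their mixtures. When $p$ is proportional to $n$ and the design is Gaussian, $M$-estimators are known to miss the Fisher bound~\cite{BeaEtal13,DonMon16}. Our lower bound applies to all estimators and all designs. We are not aware of an earlier adaptive estimator for general fixed designs in the range $\sqrt n\ll p\ll n$.

\textbf{Notation:} We write $c,C$ for positive constants that depend only on the error density and may change between lines, and $A\precsim B$ means $A\le CB$. We write $\opnorm{\cdot}$ for the spectral norm, $\|\cdot\|_{L^2}$ for the root mean square of a random variable, $\circ$ for the entrywise product, $\one$ for the all-ones vector, and $\ii=\sqrt{-1}$. The variance of a complex random variable is $\E|Y-\E Y|^2$. Limits are taken along an arbitrary sequence of designs and contrasts, with the error density held fixed.

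\section{Background and problem setup}

We first fix the model, and then review the results and techniques closest to ours.

\subsection{Model and assumptions}

We observe
\[
y_i=x_i^T\beta^*+\epsilon_i,\qquad 1\le i\le n.
\]
The design $X\in\real^{n\times p}$ is deterministic, has rank $p\ge2$, and has first column $\one$. The $\epsilon_i$'s are i.i.d.\ with an unknown density $f$.

\begin{assumption}
We will refer to the following conditions:
\begin{itemize}
\item[(A1)] $f$ is absolutely continuous, and $\psi=-f'/f$ satisfies $\Fish:=\E[\psi^2(\epsilon_i)]<\infty$.
\item[(A2)] $\E[\epsilon_i^4]<\infty$.
\end{itemize}
\end{assumption}
Condition (A1) implies that $f$ is bounded, that $\Fish>0$, and that $\E[\varphi'(\epsilon_i)]=\E[\varphi(\epsilon_i)\psi(\epsilon_i)]$ whenever $\varphi$ and $\varphi'$ are bounded. In particular, $\E[\psi(\epsilon_i)]=0$.

The intercept is not identifiable, so our target is a \emph{slope contrast} $\theta^*=u^T\beta^*$, where $u_1=0$. We normalize $u$ so that $u^T(X^TX)^{-1}u=1$, and define
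\[
H=X(X^TX)^{-1}X^T,\qquad h_j=H_{jj},\qquad \hmax=\max_jh_j,\qquad a=X(X^TX)^{-1}u .
\]
Then $Ha=a$, $\|a\|_2=1$, $\inprod{a}{\one}=0$, and $\theta^*=\inprod{a}{X\beta^*}$. On this scale, the least squares estimator $\inprod{a}{y}$ has risk $\Var(\epsilon_i)$, and the Cram\'er--Rao bound is $1/\Fish$.

Let $\Lambda$ be the maximum of $\ell(a)$ over all slope contrasts. Summing $\ell$ over an orthonormal basis of the $(p-1)$-dimensional space of such vectors $a$ gives $\sum_jh_j(h_j-1/n)\ge p(p-1)/n$. Hence,
\begin{equation}\label{EqnLambda}
p/n\le\Lambda\le\hmax .
\end{equation}
We call a sequence of designs \emph{balanced} if $\hmax=O(p/n)$.

\subsection{Previous work}

Huber~\cite{Hub73} proved asymptotic normality of $M$-estimators with a given loss when $\hmax p^2\to0$. His condition was weakened by Yohai and Maronna~\cite{YohMar79}, by Portnoy~\cite{Por85} under further assumptions on the design, and by Mammen~\cite{Mam89}, who requires $\hmax n^{1/3}(\log n)^{2/3}\to0$. All of these conditions force $p=o(n^{2/3})$. For asymmetric errors, Mammen's expansion contains a bias proportional to $\sum_ja_jh_j$, which may be of order $p/\sqrt n$. Lei et al.~\cite{LeiEtal18} allow $p$ proportional to $n$ for strongly convex losses and a restricted class of designs. They obtain normality around the mean of the estimator, and do not address efficiency.

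Our constructions use several known ideas. One-step estimation in linear models goes back to Bickel~\cite{Bic75}, and trigonometric and penalized estimates of the score go back to Beran~\cite{Ber74} and Cox~\cite{Cox85}. Mammen~\cite{Mam96} analyzed the bias of the empirical distribution of residuals. El Karoui and Purdom~\cite{ElKPur18} proposed deconvolving leave-one-out residuals, using a Gaussian approximation to the estimation noise; we need an exact deconvolution. The estimator in Section~\ref{SecHeavy} uses the Taylor expansion with independent pilots of Koltchinskii and Li~\cite{KolLi23} (see also~\cite{ChaKuc26}). Our lower bound is a weighted van Trees inequality~\cite{BobEtal87,GilLev95}, and perturbing a constant vector field is reminiscent of the entropy jump argument of Ball et al.~\cite{BalEtal03}.

\section{Adaptive one-step estimators}

Our estimator combines an estimate of the score with a bias correction. We describe these in turn.

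\subsection{Score estimation}\label{SecScore}

Let $\eta\in(0,1]$ be a number determined by the design, to be specified in each result, and set $W=\lceil\log(e/\eta)\rceil$. Let $\phi:\real\to\real^{2W^2}$ list the real and imaginary parts of $e^{\ii\omega x}$ at the frequencies $\omega\in\{1/W,2/W,\dots,W\}$. Given residuals $\{r_j\}_{j\in G}$, let $\ghat$ be the sample mean of the vectors $\phi'(r_j)$, and let $\Gamhat$ be the sample covariance of the vectors $\phi(r_j)$. Define
\[
\what=(\Gamhat+I)^{-1}\ghat,\qquad \Fhat=\what^T\ghat .
\]
Thus, $\what^T\phi$ estimates $\psi$ up to an additive constant, and $\Fhat$ estimates $\Fish$. Starting from an initial estimate $\thetatil$, we consider updates of the form
\begin{equation}\label{EqnOneStep}
\thetatil+\frac{\what^TS}{\Fhat},
\end{equation}
with the convention $0/0=0$. The classical choice would be $S=\sum_ja_j\phi(r_j)$. We specify our choices of $S\in\real^{2W^2}$ by giving one complex number $S(\omega)$ per frequency.

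\subsection{Deconvolving the residuals}\label{SecDeconv}

We now take $\eta=\max\{\ell(a),\,p/n\}$. If $\eta>1/4$, we simply return the least squares estimator. Otherwise, let $G=\{j:h_j\le1/2\}$ and $N=|G|$, so $N\ge n-2p\ge n/2$. Because the model has an intercept, we may assume under (A2) that $\E[\epsilon_i]=0$. The leave-one-out residuals are
\[
r_j=\frac{(y-Hy)_j}{1-h_j}=\epsilon_j+\sum_kB_{jk}\epsilon_k,\qquad j\in G,
\]
where $B_{jk}=-H_{jk}/(1-h_j)$ for $j\in G$ and $k\ne j$, and all other entries of $B\in\real^{n\times n}$ are zero. Note that
\begin{equation}\label{EqnB}
v_j:=\sum_kB_{jk}^2=\frac{h_j}{1-h_j}\le\min\{1,2h_j\}\quad(j\in G),\qquad \opnorm{B}\le2\opnorm{H-\diag(h)}\le2 .
\end{equation}

Let $\chi$ be the characteristic function of $\epsilon_i$. For a function $\xi$ from $[-W,W]$ to the closed unit disc, define
\[
b_j[\xi](s)=\xi(s)\Big(1-\prod_k\xi(sB_{jk})\Big).
\]
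By independence, we have the exact bias formula
\begin{equation}\label{EqnBias}
\E\big[e^{\ii sr_j}\big]+b_j[\chi](s)=\chi(s).
\end{equation}
We solve an empirical version of this equation for $\chi$. Let $[s]$ be a nearest point to $s$ in the grid $\{k/n:0<|k|\le nW\}$, and let $\Pi$ denote projection onto the unit disc. Starting from $\chi_0\equiv1$, we iterate
\begin{equation}\label{EqnIter}
q_{t+1}(s)=\frac1N\sum_{j\in G}\frac{1+\ii sr_j-e^{\ii sr_j}-b_j[\chi_t](s)}{s^2},\qquad
\chi_{t+1}(s)=\Pi\big(1-s^2q_{t+1}([s])\big),
\end{equation}
where $q_{t+1}$ is only evaluated on the grid. Let $\chihat$ be the iterate after $\lceil\log_2n\rceil$ steps.

Finally, let $\atil_j=a_j-\frac1N\sum_{k\in G}a_k$ for $j\in G$, and $\atil_j=0$ otherwise. Writing $\mathcal T_W$ for truncation to the interval $[-W,W]$, our estimator is
\begin{equation}\label{EqnEst}
\thetahat=\inprod{a}{y}+\mathcal T_W\Big(\frac{\what^TS}{\Fhat}\Big),\qquad
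S(\omega)=\sum_{j\in G}\atil_j\Big(e^{\ii\omega r_j}+b_j[\chihat](\omega)\Big).
\end{equation}
It uses no information about $f$, and can be computed in $O(n^3\log^2n)$ operations. The distribution of $\thetahat-\theta^*$ does not depend on $\beta^*$.

\subsection{Main result}

The following theorem is proved in Appendix~\ref{AppMain}:

\begin{theorem}\label{ThmMain}
Suppose (A1) and (A2) hold, $\ell(a)\to0$, and $p/n\to0$. Then $\Fhat\to\Fish$ in probability, and
\begin{equation}\label{EqnExpansion}
\thetahat-\theta^*=\frac1\Fish\sum_{j=1}^na_j\psi(\epsilon_j)+\rho_n,
\end{equation}
where $\E[\rho_n^2]\to0$. Consequently, $\E[(\thetahat-\theta^*)^2]\to1/\Fish$ and $\thetahat-\theta^*\stackrel{d}{\longrightarrow}N(0,1/\Fish)$.
\end{theorem}

By~\eqref{EqnLambda}, both design conditions follow from $\hmax\to0$, which is Huber's condition for asymptotic normality of all least squares contrasts. No rate of decay is required. The theorem also allows individual leverages to be as large as $1$.

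\subsection{Confidence intervals}

By Slutsky's theorem, the interval
\[
\thetahat\pm\Phi^{-1}(1-\alpha/2)\,\Fhat^{-1/2}
\]
has asymptotic coverage $1-\alpha$, where $\Phi$ is the standard normal cdf. Its limiting length is that of the efficient interval for known $f$. The Cauchy--Schwarz inequality gives $1/\Fish\le\Var(\varphi(\epsilon_i))/(\E[\varphi'(\epsilon_i)])^2$ for every bounded Lipschitz $\varphi$. The limiting variance is therefore no larger than the classical variance of the Huber estimator with the best possible parameter.

\section{Semiparametric efficiency}

We now show that the condition $\ell(a)\to0$ is necessary, even for a statistician who knows $f$. Define the minimax risk
\[
\mathcal R(f,X,a)=\inf_T\sup_{\beta^*}\E\big[(T(y)-\theta^*)^2\big],
\]
where $T$ may depend on $f$. The next result is nonasymptotic, and is proved in Appendix~\ref{AppLower}.

\begin{theorem}\label{ThmLower}
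Suppose (A1) holds and $f$ is not Gaussian.
\begin{itemize}
\item[(a)] There exists $c>0$, depending only on $f$, such that for every design and every slope contrast,
\[
\mathcal R(f,X,a)\ge\frac1\Fish+c\,\ell(a).
\]
\item[(b)] If, in addition, (A2) holds and $\psi$ has a bounded second derivative, then $\mathcal R(f,X,a)\le1/\Fish+C\ell(a)$ for every design and every slope contrast.
\end{itemize}
\end{theorem}

For a smooth density such as the logistic, the cost of the nuisance coefficients is thus of exact order $\ell(a)$. Combining the two theorems gives the following characterization:

\begin{corollary}\label{CorIff}
Suppose (A1) and (A2) hold and $f$ is not Gaussian. For any sequence of designs, the following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda\to0$.
\item[(ii)] The risk of the estimator~\eqref{EqnEst} tends to $1/\Fish$, uniformly over slope contrasts.
\item[(iii)] $\mathcal R(f,X,a)\to1/\Fish$, uniformly over slope contrasts.
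\end{itemize}
For balanced designs, each statement is equivalent to $p=o(n)$.
\end{corollary}

\begin{proof}
Inequality~\eqref{EqnLambda} gives $\eta\le\Lambda$. Under (i), Theorem~\ref{ThmMain} therefore applies to every sequence of contrasts, which is (ii). Theorem~\ref{ThmLower}(a) shows that (ii) implies (iii), and that (iii) implies (i). The last claim also follows from~\eqref{EqnLambda}.
\end{proof}

\section{Extensions}

\subsection{Errors without moments}\label{SecHeavy}

Least squares is not a usable starting point when the errors are very heavy-tailed. We then replace deconvolution by sample splitting. Set
\[
\lambda=\log(ep),\qquad \eta=\hmax\lambda^2,\qquad \pi=\eta^{1/4}/\lambda,\qquad K=\lceil\lambda\rceil,\qquad m=\lceil\pi n\rceil .
\]
When $\eta$ is small, we proceed as follows:
\begin{enumerate}
\item Draw $2m(K+1)$ indices at random without replacement. Pair consecutive draws, and divide the pairs in order into batches $b=0,\dots,K$ of $m$ pairs each. Let $G$ be the set of remaining indices.
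\item On each batch, estimate the slopes by minimizing $\sum\log\cosh\big(y_i-y_j-(x_i-x_j)^T\beta\big)$, summed over its pairs $(i,j)$. Let $\muhat^b\in\real^n$ be the resulting fitted values at all $n$ design points, centered to sum to zero.
\item Let $\atil=X_G(X_G^TX_G)^{-1}u$, padded with zeros, and let $r_j=y_j-\muhat_j^0$ for $j\in G$. Output the estimator~\eqref{EqnOneStep}, with $\thetatil=\inprod{a}{\muhat^1}$ and
\[
S(\omega)=\sum_{j\in G}\atil_je^{\ii\omega r_j}\sum_{k=0}^K\frac{(\ii\omega)^k}{k!}\prod_{b=1}^k(\muhat_j^0-\muhat_j^b).
\]
\end{enumerate}
If any step is undefined, we output $0$. The following two results are proved in Appendices~\ref{AppHeavy} and~\ref{AppNoMoment}.

\begin{theorem}\label{ThmHeavy}
Suppose (A1) holds and $\hmax\log^2(ep)\to0$. Then this estimator satisfies~\eqref{EqnExpansion} with $\rho_n\to0$ in probability, and $\Fhat\to\Fish$ in probability. In particular, its error converges in distribution to $N(0,1/\Fish)$.
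\end{theorem}

Some strengthening of the condition $\hmax\to0$ is needed in the absence of moments:

\begin{proposition}\label{PropNoMoment}
Consider one-way layouts with an even number $p$ of groups, each of size $d=1/\hmax$, where $d\to\infty$ and $\hmax\log p\to\infty$. Let $\theta^*$ compare the first half of the groups with the second half. There exists a density satisfying (A1) such that every sequence of estimators has $\sup_{\beta^*}\mprob(|T-\theta^*|>p^{1/4})\to1$.
\end{proposition}

\subsection{Sparse models}

Under the quadratic sample size scaling of Loh~\cite{Loh18}, no bias correction is needed, and score estimation alone removes the assumptions of symmetry and known shape. We record this simpler consequence, which is proved in Appendix~\ref{AppSparse}. Here $X$ is any matrix with columns $X_1,\dots,X_p$, possibly with $p>n$. The target is $\theta^*=u^T\beta^*$, and $a$ is any deterministic unit vector orthogonal to $\one$.

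\begin{proposition}\label{PropSparse}
Suppose (A1) holds, and an initial estimator satisfies $\|\betatil-\beta^*\|_1\le R_1$ and $\|X(\betatil-\beta^*)\|_2\le R_2$ with probability tending to $1$. Suppose
\[
\eta:=R_1\Big(\|X^Ta-u\|_\infty+\sqrt{\log(2p)}\,\max_l\|a\circ X_l\|_2\Big)+(1+R_2^2)\|a\|_\infty\to0 .
\]
Then the estimator~\eqref{EqnOneStep}, with $\thetatil=u^T\betatil$, $r=y-X\betatil$, and $S=\sum_ja_j\phi(r_j)$, satisfies the conclusions of Theorem~\ref{ThmHeavy}.
\end{proposition}

For $k$-sparse $\beta^*$, the usual orders of magnitude are $R_1\asymp k\sqrt{(\log p)/n}$ and $R_2^2\asymp k\log p$. If $a$ satisfies $\|X^Ta-u\|_\infty=O(\sqrt{\log p})$, $\max_l\|a\circ X_l\|_2=O(1)$, and $\|a\|_\infty=O(\sqrt{(\log p)/n})$, the condition becomes $k^2\log^3p=o(n)$.

\section{Discussion}

We have shown that, when $p=o(n)$ and the errors have four moments, ignorance of the error density costs nothing whenever the Cram\'er--Rao bound is attainable at all. As in the classical theory, the convergence holds for each fixed $f$ and is not uniform over densities. Our arguments rely on the errors being identically distributed, and we have not studied the numerical behavior of the estimators.

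Two gaps remain. We do not know whether a finite variance would suffice in Theorem~\ref{ThmMain}, although Proposition~\ref{PropNoMoment} shows that some tail condition is needed. Without moments, Theorem~\ref{ThmHeavy} and Proposition~\ref{PropNoMoment} differ by one factor of $\log p$. It would also be interesting to determine when $\mathcal R(f,X,a)$ can be attained adaptively if $\ell(a)$ stays bounded away from zero.

\appendix

\section{Proof of Theorem~\ref{ThmMain}}\label{AppMain}

\subsection{A general one-step lemma}

Suppose $\eta\to0$. We call a sequence of random scalars, vectors, or matrices $Y$ \emph{negligible} if $\mprob(\|Y\|>W^{-k})=O(W^{-k})$ for every $k$. Since $\eta\le e^{2-W}$, Markov's inequality shows that it suffices to have
\[
\E[\|Y\|1_{\mathcal E}]\precsim W^C\eta^c\quad\text{for some event with}\quad\mprob(\mathcal E^c)\precsim\eta^c .
\]
All dimensions are polynomial in $W$, so this criterion may be checked entrywise, uniformly over the frequencies. Sums and products of negligible quantities are negligible. So is the product of a negligible quantity and one whose first absolute moment is $O(W^C)$.

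Define
\[
g=\E[\phi'(\epsilon_i)],\qquad \Gamma=\Cov(\phi(\epsilon_i)),\qquad w=(\Gamma+I)^{-1}g,\qquad \Fish_W=w^Tg,\qquad Z=\sum_ja_j\phi(\epsilon_j).
\]
In complex notation, $g(\omega)=\ii\omega\chi(\omega)$. Since $\inprod{a}{\one}=0$, we have $\E[Z]=0$ and $\E\|Z\|_2^2\le W^2$.

\begin{lemma}\label{LemOneStep}
Suppose (A1) holds. Then $\Fish_W\to\Fish$, and $w^TZ/\Fish_W-\Fish^{-1}\sum_ja_j\psi(\epsilon_j)\to0$ in $L^2$. Furthermore, let $L=\thetatil-\theta^*$, and suppose
\begin{equation}\label{EqnThree}
\ghat-g,\qquad\Gamhat-\Gamma,\qquad S+\ghat L-Z
\end{equation}
are negligible. Then $\Fhat-\Fish_W$ and $L+\what^TS/\Fhat-w^TZ/\Fish_W$ are negligible.
\end{lemma}

\begin{proof}
Since $g=\Cov(\phi(\epsilon_i),\psi(\epsilon_i))$, the vector $w$ minimizes
\[
J(z)=\Var\big(z^T\phi(\epsilon_i)-\psi(\epsilon_i)\big)+\|z\|_2^2=\Fish-2z^Tg+z^T(\Gamma+I)z,
\]
and $J(w)=\Fish-\Fish_W$. Any $\varphi\in C_c^\infty(\real)$ can be written as
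\[
\varphi(x)=\int_0^\infty\big(\alpha_1(\omega)\cos\omega x+\alpha_2(\omega)\sin\omega x\big)\,d\omega,
\]
where $\alpha_1$ and $\alpha_2$ are Schwartz functions. Let $z$ have entries $\alpha_l(k/W)/W$. Then $\|z\|_2^2=O(1/W)$, and the Riemann sums $z^T\phi$ converge to $\varphi$ pointwise and boundedly. Hence, $\limsup J(w)\le\Var(\varphi(\epsilon_i)-\psi(\epsilon_i))$. Since $C_c^\infty$ is dense in $L^2(f)$, we obtain $J(w)\to0$. This proves the first two claims, because $w^TZ-\sum_ja_j\psi(\epsilon_j)$ has second moment at most $J(w)$.

Next, $\|w\|_2\le\|g\|_2\le W^2$, and $\opnorm{(\Gamhat+I)^{-1}-(\Gamma+I)^{-1}}\le\opnorm{\Gamhat-\Gamma}$. Thus, $\what-w$ and $\Fhat-\Fish_W$ are negligible. Since $\Fish_W\to\Fish>0$, so is $\what/\Fhat-w/\Fish_W$. The last claim follows from the identity $L+\what^TS/\Fhat=\what^T(S+\ghat L)/\Fhat$, which holds when $\Fhat>0$.
\end{proof}

\subsection{Linearization}

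For the rest of this appendix, let $\E[\epsilon_i]=0$, $\sigma^2=\E[\epsilon_i^2]$, and $d=B\epsilon$. Then $r_j=\epsilon_j+d_j$ and $\E[d_j^2]=\sigma^2v_j$ for $j\in G$. The next lemma controls the fluctuations of a nonlinear statistic of the residuals. It makes no claim about the mean.

\begin{lemma}\label{LemLinear}
Suppose (A2) holds. Let $\varphi:\real\to\mathbb C$ satisfy $\|\varphi''\|_\infty\le M$, and let $A=\E[\varphi'(\epsilon_i)]$. For every $z\in\real^n$ supported on $G$,
\[
R:=\sum_{j\in G}z_j\big(\varphi(r_j)-\varphi(\epsilon_j)-Ad_j\big)\qquad\text{satisfies}\qquad\Var(R)\precsim M^2\sum_{j\in G}z_j^2v_j .
\]
\end{lemma}

\begin{proof}
Let the superscript $[i]$ denote evaluation with $\epsilon_i$ replaced by $0$. The Efron--Stein inequality~\cite[Theorem 3.1]{BouEtal13} gives $\Var(R)\le\sum_i\E|R-R^{[i]}|^2$. Define
\[
\zeta_j=z_j(\varphi'(r_j)-A)\quad(j\in G),\qquad m_i=\sum_j|z_j|B_{ji}^2,\qquad V=\sum_{j\in G}z_j^2v_j,
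\]
with $\zeta_j=0$ outside $G$. Since $B_{ii}=0$, the variable $d_i$ does not involve $\epsilon_i$. The $i$th summand of $R$ therefore changes by
\[
z_i\big(\varphi(\epsilon_i+d_i)-\varphi(\epsilon_i)-\varphi(d_i)+\varphi(0)\big),
\]
whose modulus is at most $M|z_i\epsilon_id_i|$. For $j\ne i$, we have $r_j=r_j^{[i]}+B_{ji}\epsilon_i$, so Taylor's theorem yields
\[
|R-R^{[i]}|\le M|z_i\epsilon_id_i|+|\epsilon_i|\,\big|(B^T\zeta^{[i]})_i\big|+M\epsilon_i^2m_i .
\]
The vector $\zeta^{[i]}$ is independent of $\epsilon_i$, and $|(B^T\zeta^{[i]})_i-(B^T\zeta)_i|\le M|\epsilon_i|m_i$. It follows that
\[
\E\big[\epsilon_i^2|(B^T\zeta^{[i]})_i|^2\big]=\sigma^2\E|(B^T\zeta^{[i]})_i|^2\le2\sigma^2\E|(B^T\zeta)_i|^2+2\sigma^4M^2m_i^2 .
\]
Summing over $i$ and using (A2), we obtain
\[
\Var(R)\precsim M^2V+\E\|B^T\zeta\|_2^2+M^2\sum_im_i^2 .
\]
By the Cauchy--Schwarz inequality, $m_i^2\le\opnorm{B}^2\sum_jz_j^2B_{ji}^2$, so $\sum_im_i^2\le4V$. Finally, let $\zeta_j^\circ=z_j(\varphi'(\epsilon_j)-A)$. These variables are independent and centered, so
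\[
\E\|B^T\zeta^\circ\|_2^2=V\Var(\varphi'(\epsilon_i))\le M^2\sigma^2V,\qquad
\E\|B^T(\zeta-\zeta^\circ)\|_2^2\le4M^2\sum_jz_j^2\E[d_j^2]=4M^2\sigma^2V .
\]
This completes the proof.
\end{proof}

\subsection{Accuracy of the deconvolution}

\begin{lemma}\label{LemDeconv}
Suppose (A2) holds and $\eta$ is sufficiently small. For all $|s|\le W$ and $j\in G$,
\[
\|\chihat(s)-\chi(s)\|_{L^2}\precsim\frac{s^2}{\sqrt n},\qquad
\big\|b_j[\chihat](s)-b_j[\chi](s)\big\|_{L^2}\precsim\frac{W^4v_j}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
For $s\neq0$, define
\[
\varphi_s(x)=\frac{1+\ii sx-e^{\ii sx}}{s^2}=x^2\int_0^1(1-t)e^{\ii stx}\,dt,\qquad q(s)=\E[\varphi_s(\epsilon_i)]=\frac{1-\chi(s)}{s^2}.
\]
Then $|\varphi_s(x)|\le x^2/2$, $|\varphi_s'(x)|\le|x|$, and $|\varphi_s''(x)|=1$. Moreover, $|q|\le\sigma^2/2$, and $q$ is Lipschitz with constant $\E|\epsilon_i|^3/6$.

Apply Lemma~\ref{LemLinear} with $z_j=1/N$ on $G$. Since $\Var(\varphi_s(\epsilon_i))\le\E[\epsilon_i^4]/4$, $|A|\le\sigma$, and $\Var(\inprod{z}{d})\le4\sigma^2/N$, we obtain, uniformly in $s$,
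\begin{equation}\label{EqnRootN}
\Var\Big(\frac1N\sum_{j\in G}\varphi_s(r_j)\Big)\precsim\frac1n .
\end{equation}
Since $\E[r_j]=0$, equation~\eqref{EqnBias} may be rewritten as
\begin{equation}\label{EqnFixed}
q(s)=\E[\varphi_s(r_j)]-b_j[\chi](s)/s^2 .
\end{equation}

Let $E_t=\sup_{0<|s|\le W}\|\chi_t(s)-\chi(s)\|_{L^2}/s^2$, so $E_0\le\sigma^2/2$. Both $\chi_t$ and $\chi$ take values in the unit disc and equal $1$ at the origin. Telescoping the products gives
\[
|b_j[\chi_t](s)-b_j[\chi](s)|\le|\chi_t(s)-\chi(s)|\sum_k|1-\chi(sB_{jk})|+\sum_k|\chi_t(sB_{jk})-\chi(sB_{jk})| .
\]
By Minkowski's inequality,
\begin{equation}\label{EqnLipb}
\big\|b_j[\chi_t](s)-b_j[\chi](s)\big\|_{L^2}\le(1+\sigma^2W^2/2)\,v_js^2E_t .
\end{equation}
We now compare~\eqref{EqnIter} with the average of~\eqref{EqnFixed} over $j\in G$. The projection $\Pi$ cannot increase the distance to $\chi(s)$, and $|q([s])-q(s)|\precsim1/n$. Also, $N^{-1}\sum_{j\in G}v_j\le4p/n\le4\eta$. Inequalities~\eqref{EqnRootN} and~\eqref{EqnLipb} therefore imply
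\[
E_{t+1}\le\frac{C}{\sqrt n}+4\eta(1+\sigma^2W^2/2)E_t\le\frac C{\sqrt n}+\frac{E_t}2
\]
for small $\eta$. After $\lceil\log_2n\rceil$ steps, we have $E_t\precsim n^{-1/2}$. The second bound follows from~\eqref{EqnLipb}.
\end{proof}

\subsection{Conclusion of proof}

We verify that the three quantities~\eqref{EqnThree} are negligible, with $L=\inprod{a}{\epsilon}$. Write $\ell=\ell(a)$.

The entries of $\phi$, $\phi'$, and $\phi\phi^T$ are bounded by $W$ and are $2W^2$-Lipschitz. Comparing $r_j$ with $\epsilon_j$, we see that $\ghat-g$ and $\Gamhat-\Gamma$ have expected norm at most $CW^C(\sqrt{p/n}+N^{-1/2})\precsim W^C\sqrt\eta$. They are therefore negligible.

Next, $\sum_{j\notin G}a_j^2\le2\ell$. Since $\inprod{a}{\one}=0$, the constant vector subtracted in forming $\atil$ has squared norm $(\sum_{j\notin G}a_j)^2/N\le2\ell$. Together with~\eqref{EqnB}, this gives
\[
\|\atil-a\|_2^2\le4\ell,\qquad\sum_{j\in G}\atil_j^2v_j\le8\ell .
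\]
For any $z$ supported on $G$, the definition of $B$ yields $B^Tz+a=H(a-z)+(I-H)(v\circ z)$. Hence,
\begin{equation}\label{EqnBz}
\|B^Tz+a\|_2^2\le\|a-z\|_2^2+\sum_{j\in G}z_j^2v_j .
\end{equation}

By~\eqref{EqnBias} and $\inprod{\atil}{\one}=0$, the variable
\[
\sum_{j\in G}\atil_j\big(e^{\ii\omega r_j}+b_j[\chi](\omega)\big)-\sum_j\atil_je^{\ii\omega\epsilon_j}-g(\omega)\inprod{B^T\atil}{\epsilon}
\]
has mean zero. By Lemma~\ref{LemLinear}, its $L^2$ norm is $O(W^2\sqrt\ell)$. We make three replacements in this expression. Replacing $\atil$ by $a$ in the second sum costs at most $2\sqrt\ell$ in $L^2$. Replacing $B^T\atil$ by $-a$ costs $O(W\sqrt\ell)$, by~\eqref{EqnBz}. Replacing $b_j[\chi]$ by $b_j[\chihat]$ costs, by Lemma~\ref{LemDeconv}, at most
\[
\frac{CW^4}{\sqrt n}\sum_{j\in G}|\atil_j|v_j\le\frac{CW^4}{\sqrt n}\sqrt{8\ell\cdot2p}\precsim W^4\eta .
\]
Thus, $S-Z+gL$ is negligible. Since $\E[L^2]=\sigma^2$, so is $(\ghat-g)L$, and Lemma~\ref{LemOneStep} applies.

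Let
\[
D=\frac{\what^TS}{\Fhat},\qquad D_0=\frac{w^TZ}{\Fish_W}-L,\qquad D_*=\sum_ja_j\Big(\frac{\psi(\epsilon_j)}{\Fish}-\epsilon_j\Big).
\]
The difference $\mathcal T_W(D)-\mathcal T_W(D_0)$ is negligible and bounded by $2W$, so it tends to $0$ in $L^2$. By Lemma~\ref{LemOneStep}, so does $\mathcal T_W(D_0)-\mathcal T_W(D_*)$. The variables $D_*^2$ are uniformly integrable. Indeed, $\psi(\epsilon_j)/\Fish-\epsilon_j$ splits into a centered bounded part, whose weighted sums have bounded fourth moments, and a centered part with arbitrarily small variance. Hence, $\mathcal T_W(D_*)-D_*\to0$ in $L^2$.

Since $\thetahat-\theta^*=L+\mathcal T_W(D)$, this proves~\eqref{EqnExpansion}. Finally, $a_j^2\le h_j$ implies $\max_ja_j^4\le\ell\to0$, and the Lindeberg--Feller theorem gives asymptotic normality. \qed

\section{Proofs of additional theorems}

\subsection{Proof of Theorem~\ref{ThmLower}}\label{AppLower}

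\textbf{A test function.} We first find $\varphi=\varphi_0-\E[\varphi_0(\epsilon_i)]$, with $\varphi_0\in C_c^\infty(\real)$, such that
\[
\gamma:=\E\big[\psi(\epsilon_i)\,(\psi\varphi-\varphi')(\epsilon_i)\big]=\int(\psi^2-\Fish)f\varphi_0+\int f'\varphi_0'\ne0 .
\]
Suppose no such function exists. Then $f''=(\psi^2-\Fish)f$ in the sense of distributions. The right-hand side is integrable, so $f'$ is absolutely continuous. On any component of $\{f>0\}$, we then have $(\log f)''=-\Fish$. The exponential of a quadratic cannot vanish at a finite endpoint, so the component is all of $\real$ and $f$ is Gaussian. This is a contradiction.

\textbf{An information inequality.} Let $\mathcal V$ be the column space of $X$. For $t\in\real$, define the bounded vector field
\[
F(\epsilon)=a+tH\big(a\circ\varphi(\epsilon)\big)\in\mathcal V,
\]
where scalar functions act entrywise, and let $U=\inprod{F(\epsilon)}{\psi(\epsilon)}-\operatorname{div}F(\epsilon)$. Explicitly, $U=U_0+tU_1+tU_2$, where
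\[
U_0=\sum_ja_j\psi(\epsilon_j),\qquad U_1=\sum_ja_jh_j(\psi\varphi-\varphi')(\epsilon_j),\qquad U_2=\sum_{i\ne j}H_{ij}a_j\psi(\epsilon_i)\varphi(\epsilon_j).
\]
Place the prior $N(0,\tau^2H)$ on $\mu=X\beta^*$, with density $\pi_\tau$ on $\mathcal V$. Let $T$ be an estimator with finite maximal risk. For fixed $y$, consider the vector field
\[
\mu\mapsto\big(T(y)-\inprod{a}{\mu}\big)F(y-\mu)\,\pi_\tau(\mu)\prod_if(y_i-\mu_i)
\]
on $\mathcal V$. It is locally absolutely continuous along lines and vanishes at infinity, so its divergence integrates to zero. Integrating over $y$ as well gives
\begin{equation}\label{EqnIBP}
\E\Big[(T-\theta^*)\big(U-\tau^{-2}\inprod{\mu}{F(\epsilon)}\big)\Big]=\E\inprod{a}{F(\epsilon)}=1 .
\end{equation}
Here, Fubini's theorem is justified by the Cauchy--Schwarz inequality, and the last equality uses $\E[\varphi(\epsilon_i)]=0$. The term $\tau^{-2}\inprod{\mu}{F(\epsilon)}$ has second moment $\tau^{-2}\E\|F(\epsilon)\|_2^2$. Applying the Cauchy--Schwarz inequality and letting $\tau\to\infty$, we conclude that the maximal risk of $T$ is at least $1/\E[U^2]$.

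\textbf{Part (a).} Both $\psi(\epsilon_i)$ and $\varphi(\epsilon_i)$ are centered, so $U_2$ is orthogonal to $U_0$ and $U_1$. The summands of $U_1$ are centered as well. Using $\sum_iH_{ij}^2=h_j$, we find
\[
\E[U_0^2]=\Fish,\qquad\E[U_0U_1]=\gamma\,\ell(a),\qquad\E[U_1^2]\precsim\sum_ja_j^2h_j^2,\qquad\E[U_2^2]\le2\Fish\,\E[\varphi^2(\epsilon_i)]\,\ell(a).
\]
Thus, $\E[U^2]\le\Fish+(2t\gamma+C_0t^2)\ell(a)$, where $C_0$ depends only on $f$. Taking $t=-\gamma/C_0$ gives
\[
\frac1{\E[U^2]}\ge\frac1\Fish+\frac{\gamma^2}{C_0\Fish^2}\,\ell(a).
\]

\textbf{Part (b).} We may assume $\E[\epsilon_i]=0$. Define $G$, $B$, and $r_j$ as in Section~\ref{SecDeconv}, and note that~\eqref{EqnB}, \eqref{EqnBz}, and Lemma~\ref{LemLinear} hold for every design. Let $z$ be the restriction of $a$ to $G$, and consider
\[
T=\inprod{a}{y}+\frac1\Fish\sum_{j\in G}z_j\big(\psi(r_j)-\E[\psi(r_j)]\big).
\]
The expectations depend only on $f$ and $X$. Since $\psi f$ and its derivative are integrable, we have $\E[\psi'(\epsilon_i)]=\Fish$. With $R$ as in Lemma~\ref{LemLinear} for $\varphi=\psi$, we may write $T-\theta^*=U_0/\Fish+\rho$, where
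\[
\rho=\inprod{a+B^Tz}{\epsilon}+\frac1\Fish\Big(\inprod{z-a}{\psi(\epsilon)}+R-\E[R]\Big).
\]
Both $\|z-a\|_2^2$ and $\sum_{j\in G}z_j^2v_j$ are at most $2\ell(a)$, so $\E[\rho^2]\precsim\ell(a)$. The error $T-\theta^*$ is a function of $\epsilon$ alone, so~\eqref{EqnIBP} with $t=0$ gives $\E[(T-\theta^*)U_0]=1$. Equivalently, $\E[\rho U_0]=0$, and the risk of $T$ equals $1/\Fish+\E[\rho^2]$. \qed

\subsection{Proof of Theorem~\ref{ThmHeavy}}\label{AppHeavy}

Adding a constant to $y$ multiplies $\phi(r_j)$, $\phi'(r_j)$, and $S$ by a common orthogonal matrix, and leaves the estimator unchanged. The slope estimates are equivariant, so we may assume $\beta^*=0$. Abbreviate $h=\hmax$. We have
\[
\frac\pi h=\lambda\eta^{-3/4},\qquad\frac{\sqrt h}{\pi}=\eta^{1/4},\qquad\frac1n\le h=\frac{\eta}{\lambda^2}.
\]
In particular, for any constant $c>0$ and all small $\eta$,
\begin{equation}\label{EqnSmall}
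(K+1)\,\frac ph\,\exp\Big(-\frac{c\pi}{W^2h}\Big)\precsim\eta .
\end{equation}

\textbf{The split.} By reparametrizing, we may assume $X^TX=I$ and $x_i=(n^{-1/2},\bar x_i)$, so $\|x_i\|_2^2=h_i$. Let $\gamma=12m(K+1)/n\precsim\eta^{1/4}$. Fewer than $n/2$ indices are drawn, so at each draw the conditional mean of $x_ix_i^T$ is at most $2I/n$. By Lemma~\ref{LemChernoff} in Appendix~\ref{AppUseful}, except with probability $pe^{-\pi/h}$,
\begin{equation}\label{EqnGram}
X_G^TX_G\succeq(1-\gamma)I .
\end{equation}

Suppose the set $G'$ of undrawn indices satisfies $X_{G'}^TX_{G'}\succeq I/2$. Then for any $z\in\real^{p-1}$, the next pair satisfies
\[
\E\big[\inprod{z}{\bar x_i-\bar x_j}^2\big]=\frac2{|G'|-1}\min_{s\in\real}\sum_{k\in G'}(\inprod{z}{\bar x_k}-s)^2\ge\frac{\|z\|_2^2}n .
\]
Apply Lemma~\ref{LemChernoff} to the matrices $(\bar x_i-\bar x_j)(\bar x_i-\bar x_j)^T$, which have norm at most $4h$, replacing them by $I/n$ once the condition on $G'$ fails. No replacement occurs on the event~\eqref{EqnGram}. By~\eqref{EqnSmall}, with probability $1-O(\eta)$, inequality~\eqref{EqnGram} holds and every batch of differences has Gram matrix at least $\pi I/4$.

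We condition on such a split. Since $X^T\atil=u$, we have
\[
H\atil=a,\qquad\inprod{\atil}{\one}=0,\qquad\|\atil-a\|_2^2=\|\atil\|_2^2-1\precsim\eta^{1/4}.
\]
The first diagonal entry of~\eqref{EqnGram} also gives $|G|\ge n/2$.

\textbf{The pilots.} Within a batch, the differenced errors are i.i.d.\ and symmetric, and the leverages are at most $16h/\pi$. Apply Lemma~\ref{LemPilot} and use the lower bound on the Gram matrix. We obtain vectors $t^b$ in the column space of $X$, each depending only on the errors in batch $b$, such that
\begin{equation}\label{EqnPilot}
\mprob\Big(|\inprod{z}{t^b}|>s\|Hz\|_2/\sqrt\pi\Big)\le2e^{-cs^2}\qquad\text{for all }z\in\real^n,\ s>0.
\end{equation}
By~\eqref{EqnSmall}, we have $\muhat^b=t^b$ for all $b$ with probability $1-O(\eta)$. We henceforth replace $\muhat^b$ by $t^b$, so $L=\inprod{a}{t^1}=\inprod{\atil}{t^1}$.

Inequality~\eqref{EqnPilot} gives $\E[(t_j^b)^2]\precsim h_j/\pi$ and $\E[L^2]\precsim1/\pi$. Since $r_j=\epsilon_j-t_j^0$, the errors $\ghat-g$ and $\Gamhat-\Gamma$ have $L^2$ norm $O(W^C\sqrt{h/\pi})$. Consequently, $\E\|(\ghat-g)L\|_2\precsim W^C\eta^{1/4}$. All three quantities are negligible, and it remains to treat $S+gL-Z$.

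Let $\mathcal E_b$ be the event that $\|t^l\|_\infty\le1/(4W)$ for all $l<b$, and let $\mathcal E=\mathcal E_{K+1}$. For $x\ge h$, the map $s\mapsto s^{-1}e^{-x/s}$ is increasing on $(0,h]$, so $\sum_je^{-x/h_j}\le(p/h)e^{-x/h}$. A union bound with~\eqref{EqnPilot} and~\eqref{EqnSmall} then gives $\mprob(\mathcal E^c)\precsim\eta$.

\textbf{The expansion.} Write $S(\omega)=\sum_j\atil_je^{\ii\omega\epsilon_j}M_j$. We telescope each product using
\[
\prod_{b=1}^k(t_j^0-t_j^b)=(t_j^0)^k-\sum_{b=1}^kt_j^b\,(t_j^0)^{k-b}\prod_{l=1}^{b-1}(t_j^0-t_j^l).
\]
This yields
\[
M_j=1-\ii\omega t_j^1+Q_j^0-\sum_{b=1}^Kt_j^bQ_j^b,
\]
where
\begin{align*}
Q_j^0&=e^{-\ii\omega t_j^0}\sum_{k=0}^K\frac{(\ii\omega t_j^0)^k}{k!}-1,\\
Q_j^b&=e^{-\ii\omega t_j^0}\prod_{l=1}^{b-1}(t_j^0-t_j^l)\sum_{k=b}^K\frac{(\ii\omega)^k(t_j^0)^{k-b}}{k!}-\ii\omega1\{b=1\},\qquad b\ge1 .
\end{align*}
On $\mathcal E_1$, Taylor's theorem gives $|Q_j^0|\le4^{1-K}W^2(t_j^0)^2$, and we also have $|Q_j^1|\le2W^2|t_j^0|$. On $\mathcal E_b$ with $b\ge2$, the sum over $k$ has modulus at most $2W^b$, and each factor satisfies $W|t_j^0-t_j^l|\le1/2$. Retaining the first factor, we obtain
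\[
|Q_j^b|1_{\mathcal E_b}\le8\cdot2^{-b}W^2\big(|t_j^0|+|t_j^1|1\{b\ge2\}\big),\qquad b\ge1 .
\]

The variables $Q_j^b1_{\mathcal E_b}$ depend only on batches $0,\dots,b-1$. Conditioning on those batches and applying~\eqref{EqnPilot} to real and imaginary parts, we find
\[
\E\Big|\sum_j\atil_jt_j^bQ_j^b1_{\mathcal E_b}\Big|^2\precsim\frac1\pi\sum_j\atil_j^2\,\E\big[|Q_j^b|^21_{\mathcal E_b}\big]\precsim4^{-b}W^4\frac h{\pi^2}.
\]
Since $4^K\ge\sqrt p$ and $\sum_jh_j^2\le ph$, we also have
\[
\E\Big[\sum_j|\atil_jQ_j^0|1_{\mathcal E}\Big]\precsim4^{-K}W^2\frac{\sqrt{ph}}\pi\le W^2\eta^{1/4}.
\]
Summing over $b$ and using $\inprod{\atil}{\one}=0$, we conclude that $\sum_j\atil_jM_j+\ii\omega L$ is negligible.

Finally, let $\xi_j=e^{\ii\omega\epsilon_j}-\chi(\omega)$. Then
\[
S(\omega)+g(\omega)L-Z(\omega)=\chi(\omega)\Big(\sum_j\atil_jM_j+\ii\omega L\Big)+\sum_j(\atil_j-a_j)\xi_j+\sum_{j\in G}\atil_j\xi_j(M_j-1).
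\]
The second term has second moment $O(\eta^{1/4})$. On $\mathcal E$, the bounds above give $|M_j-1|\precsim W(|t_j^0|+|t_j^1|)$. The $\xi_j$'s with $j\in G$ are centered and independent of the pilots, so the third term, restricted to $\mathcal E$, has second moment $O(W^2h/\pi)$. Hence, $S+gL-Z$ is negligible. The theorem follows from Lemma~\ref{LemOneStep} and $\|a\|_\infty^2\le h\to0$. \qed

\subsection{Proof of Proposition~\ref{PropNoMoment}}\label{AppNoMoment}

Along the sequence, $p\to\infty$ and $p^{-1/(2d)}\to0$. We may therefore choose a single random variable $\Sigma\ge1$ such that $\mprob(\Sigma\ge p)\ge p^{-1/(2d)}$ for every member of the sequence. Let $\epsilon_i=\Sigma_i\xi_i$, where the $\Sigma_i$'s are copies of $\Sigma$, the $\xi_i$'s are standard normal, and all are independent. Convexity of Fisher information gives $\Fish\le\E[\Sigma^{-2}]\le1$.

Give the group means $\mu_1,\dots,\mu_p$ independent $N(0,p^2)$ priors, and reveal the $\Sigma_i$'s to the statistician. The posterior distributions of the means are then independent and Gaussian. With probability at least $1-e^{-\sqrt p}$, some group has $\Sigma_i\ge p$ for all $d$ of its observations, and its posterior variance is at least $p^2/(2d)$. In that case, $\theta^*=\sqrt{d/p}\,\sum_k\pm\mu_k$ has a Gaussian posterior with variance at least $p/2$. Every interval of length $2p^{1/4}$ then has posterior probability $O(p^{-1/4})$. \qed

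\subsection{Proof of Proposition~\ref{PropSparse}}\label{AppSparse}

Let $\nu=\betatil-\beta^*$, and work on the event where the two assumed bounds hold. By Taylor's theorem,
\[
S=Z-g\inprod{a}{X\nu}-\sum_l\nu_l\sum_ja_jX_{jl}\big(\phi'(\epsilon_j)-g\big)+O\big(W^C\|a\|_\infty R_2^2\big).
\]
By H\"older's inequality and Hoeffding's maximal inequality, the double sum has expected norm $O(W^C\eta)$ on this event. Also, $|\inprod{a}{X\nu}-L|\le\eta$, so $|L|\le R_2+\eta$. Restricted to the event, $\ghat-g$ and $\Gamhat-\Gamma$ have expected norm $O(W^C(1+R_2)/\sqrt n)$. Since $n^{-1/2}\le\|a\|_\infty$, the three quantities~\eqref{EqnThree} are negligible on this event. The proof of Lemma~\ref{LemOneStep} applies there unchanged, and $\|a\|_\infty\to0$ gives asymptotic normality. \qed

\section{Additional useful lemmas}\label{AppUseful}

The first lemma is the matrix Chernoff argument of Ahlswede and Winter~\cite{AhlWin02}, stated for adapted sequences.

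\begin{lemma}\label{LemChernoff}
Let $Y_1,\dots,Y_m$ be an adapted sequence of matrices of dimension at most $p$, with $0\preceq Y_k\preceq RI$, and let $Y=\sum_kY_k$. If all conditional means are $\succeq\mu I$, then $\mprob(\lambda_{\min}(Y)\le m\mu/4)\le pe^{-m\mu/(4R)}$. If all are $\preceq\mu I$, then $\mprob(\lambda_{\max}(Y)\ge3m\mu)\le pe^{-m\mu/R}$.
\end{lemma}

\begin{proof}
On $[0,1]$, we have $e^{-x}\le1-x/2$ and $e^x\le1+2x$. Applying the Golden--Thompson inequality one term at a time gives $\E\tr e^{-Y/R}\le pe^{-m\mu/(2R)}$ in the first case, and $\E\tr e^{Y/R}\le pe^{2m\mu/R}$ in the second. Markov's inequality completes the proof.
\end{proof}

The second lemma supplies the tail bound for the pilots.

\begin{lemma}\label{LemPilot}
Let $\zeta_1,\dots,\zeta_m$ be i.i.d.\ and symmetric. Let $P$ be the orthogonal projection onto a subspace $\mathcal V\subseteq\real^m$ of dimension at most $p$, with $\max_iP_{ii}\le\bar h$. Let $\muhat$ minimize $\sum_i\log\cosh(\zeta_i-\mu_i)$ over $\mathcal V$. There exist $c,C>0$, depending only on the law of $\zeta_i$, such that if $\bar h\le c$, some $\mathcal V$-valued function $\mu^\circ$ of $\zeta$ satisfies
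\[
\mprob(\muhat\ne\mu^\circ)\le Cpe^{-c/\bar h},\qquad\mprob\big(|\inprod{z}{\mu^\circ}|>s\|z\|_2\big)\le2e^{-cs^2}\quad\text{for all }z\in\real^m,\ s>0 .
\]
\end{lemma}

\begin{proof}
Choose $M$ with $\mprob(|\zeta_i|\le M)\ge1/2$. Let $\mathcal A$ be the event that $\sum_i1\{|\zeta_i|\le M\}z_i^2\ge\|z\|_2^2/4$ for all $z\in\mathcal V$. By Tropp~\cite[Theorem 1.1]{Tro12}, a sum of independent positive semidefinite matrices, each of norm at most $R$, whose mean has smallest eigenvalue $\mu$, has smallest eigenvalue below $\mu/2$ with probability at most the dimension times $e^{-\mu/(8R)}$. Hence, $\mprob(\mathcal A^c)\le pe^{-1/(16\bar h)}$. We set $\mu^\circ=0$ on $\mathcal A^c$. We now condition on magnitudes $|\zeta_i|$ for which $\mathcal A$ holds, so that only independent uniform signs remain.

Let $\kappa$ be the odd function with $\kappa'(t)=\min\{(|t|-1)_+,1\}$, and define $\Psi(\mu)_i=\tanh(\zeta_i-\mu_i)-\kappa(\mu_i)$. Each coordinate is decreasing in $\mu_i$ and has a $2$-Lipschitz derivative. When $|\zeta_i|\le M$, this derivative is at most $-4\alpha$, where $4\alpha=\cosh^{-2}(M+2)$. Thus, $-P\Psi$ is the gradient of an $\alpha$-strongly convex function on $\mathcal V$. Let $\mu^\circ$ be its unique zero. Then $\mu^\circ$ is an odd function of the signs, so it has conditional mean zero.

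Let $\Delta$ be the matrix whose $i$th column $\Delta_i$ is the change in $\mu^\circ$ when the $i$th sign is flipped. Comparing the two estimating equations gives
\begin{equation}\label{EqnFlip}
P\big(\Psi(\mu^\circ)-\Psi(\mu^\circ+\Delta_i)\big)=\tau_iPe_i,\qquad|\tau_i|\le2 .
\end{equation}
Taking the inner product with $\Delta_i$ shows that every column of $\Delta$ has norm at most $2\sqrt{\bar h}/\alpha$. Since $\Delta=P\Delta$, every row has norm at most $\sqrt{\bar h}\opnorm{\Delta}$.

Taylor's theorem applied to~\eqref{EqnFlip} gives $PD\Delta=P(\diag(\tau)+Q)$, where $D=-\nabla\Psi(\mu^\circ)$ and $|Q_{ji}|\le\Delta_{ji}^2$. The spectral norm of a matrix is at most the geometric mean of its largest absolute row sum and its largest absolute column sum. Hence, $\opnorm{Q}\le(2\bar h/\alpha)\opnorm{\Delta}$, and
\[
\alpha\opnorm{\Delta}\le2+(2\bar h/\alpha)\opnorm{\Delta}.
\]
For $\bar h\le\alpha^2/4$, we conclude that $\opnorm{\Delta}\le4/\alpha$ for every configuration of signs.

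A function on the uniform hypercube whose squared changes under single flips sum to at most $v$ at every point deviates from its mean by more than $s$ with probability at most $2e^{-s^2/v}$ \cite[Theorem 5.3]{BouEtal13}. Applying this to $\inprod{z}{\mu^\circ}$, with $v=16\|z\|_2^2/\alpha^2$, proves the tail bound. Taking $z=Pe_i$ then gives
\[
\mprob(\|\mu^\circ\|_\infty>1)\le\sum_{i:P_{ii}>0}2e^{-c/P_{ii}}\le C\sum_iP_{ii}\,e^{-c/(2\bar h)}\le Cpe^{-c/(2\bar h)} .
\]
If $\mathcal A$ holds and $\|\mu^\circ\|_\infty\le1$, the $\kappa$ terms vanish. Then $\mu^\circ$ is a stationary point of the original strictly convex objective, so $\mu^\circ=\muhat$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AhlWin02} R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory}, 48, 2002.

\bibitem{BalEtal03} K. Ball, F. Barthe, and A. Naor. Entropy jumps in the presence of a spectral gap. \emph{Duke Math. J.}, 119, 2003.

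\bibitem{BeaEtal13} D. Bean, P. J. Bickel, N. El Karoui, and B. Yu. Optimal $M$-estimation in high-dimensional regression. \emph{Proc. Natl. Acad. Sci.}, 110, 2013.

\bibitem{Ber74} R. Beran. Asymptotically efficient adaptive rank estimates in location models. \emph{Ann. Statist.}, 2, 1974.

\bibitem{Bic75} P. J. Bickel. One-step Huber estimates in the linear model. \emph{J. Amer. Statist. Assoc.}, 70, 1975.

\bibitem{Bic82} P. J. Bickel. On adaptive estimation. \emph{Ann. Statist.}, 10, 1982.

\bibitem{BobEtal87} B. Z. Bobrovsky, E. Mayer-Wolf, and M. Zakai. Some classes of global Cram\'er--Rao bounds. \emph{Ann. Statist.}, 15, 1987.

\bibitem{BouEtal13} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{ChaKuc26} W. Chang and A. K. Kuchibhotla. Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470, 2026.

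\bibitem{ComSch26} S. Compton and T. Schramm. Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402, 2026.

\bibitem{Cox85} D. D. Cox. A penalty method for nonparametric estimation of the logarithmic derivative of a density function. \emph{Ann. Inst. Statist. Math.}, 37, 1985.

\bibitem{DonMon16} D. Donoho and A. Montanari. High dimensional robust $M$-estimation: Asymptotic variance via approximate message passing. \emph{Probab. Theory Related Fields}, 166, 2016.

\bibitem{ElKPur18} N. El Karoui and E. Purdom. Can we trust the bootstrap in high-dimensions? The case of linear models. \emph{J. Mach. Learn. Res.}, 19, 2018.

\bibitem{FenEtal24} O. Y. Feng, Y.-C. Kao, M. Xu, and R. J. Samworth. Optimal convex $M$-estimation via score matching. arXiv:2403.16688, 2024.

\bibitem{GilLev95} R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1, 1995.

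\bibitem{Hub73} P. J. Huber. Robust regression: Asymptotics, conjectures and Monte Carlo. \emph{Ann. Statist.}, 1, 1973.

\bibitem{KolLi23} V. Koltchinskii and M. Li. Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129, 2023.

\bibitem{KouSus83} H. L. Koul and V. Susarla. Adaptive estimation in linear regression. \emph{Statist. Decisions}, 1, 1983.

\bibitem{LeiEtal18} L. Lei, P. J. Bickel, and N. El Karoui. Asymptotics for high dimensional regression $M$-estimates: Fixed design results. \emph{Probab. Theory Related Fields}, 172, 2018.

\bibitem{Loh18} P.-L. Loh. Scale calibration for high-dimensional robust regression. arXiv:1811.02096, 2018.

\bibitem{Mam89} E. Mammen. Asymptotics with increasing dimension for robust regression with applications to the bootstrap. \emph{Ann. Statist.}, 17, 1989.

\bibitem{Mam96} E. Mammen. Empirical process of residuals for high-dimensional linear models. \emph{Ann. Statist.}, 24, 1996.

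\bibitem{Por85} S. Portnoy. Asymptotic behavior of $M$ estimators of $p$ regression parameters when $p^2/n$ is large; II. Normal approximation. \emph{Ann. Statist.}, 13, 1985.

\bibitem{Ste56} C. Stein. Efficient nonparametric testing and estimation. In \emph{Proc. Third Berkeley Symp. Math. Statist. Probab.}, volume 1, 1956.

\bibitem{Sto75} C. J. Stone. Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.}, 3, 1975.

\bibitem{Tro12} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.

\bibitem{YohMar79} V. J. Yohai and R. A. Maronna. Asymptotic behavior of $M$-estimators for the linear model. \emph{Ann. Statist.}, 7, 1979.

\end{thebibliography}

\end{document}
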